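\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\gam}{\Gamma}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\GB}{\gam_{\B}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}

\title[Connected supports and the cohomology basis graph]{Right-angled Artin groups, connected supports, and the cohomology basis graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A(\gam)$ be the right-angled Artin group on a finite graph $\gam$, and let $\bF$ be any field. Flores, Kahrobaei, Koberda and Le Coz proved that for every basis of $H^1(A(\gam),\bF)$, the graph recording the nonzero cup products of basis elements contains a copy of $\gam$. We give a proof in a few lines, by cutting each basis element along the connected components of its support and using the multilinearity of the determinant.
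\end{abstract}

\maketitle

\section{Introduction}

A recurring problem about right-angled Artin groups is to read the combinatorics of the defining graph from the group, without access to a preferred generating set. By a theorem of Droms~\cite{Droms}, the group determines the graph, so this is always possible in principle. In practice the cup product has been a useful tool: it detects, for example, expansion~\cite{FKK-exp}, Hamiltonicity~\cite{FKK-ham} and planarity~\cite{FKKL}. The last two characterizations both follow from one embedding theorem, the main result of~\cite{FKKL}, and the purpose of this note is to give that theorem a short proof.

To state it, let $\gam$ be a finite simplicial graph. The right-angled Artin group $A(\gam)$ has a generator for each vertex of $\gam$, and its defining relations say that adjacent generators commute. Throughout, $\bF$ is a field of any cardinality and any characteristic.

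\subsection{The embedding theorem and its proofs}
Given a basis $\B$ of $H^1(A(\gam),\bF)$, join two elements of $\B$ by an edge when their cup product is nonzero. The result is the \emph{cohomology basis graph} $\GB$.

\begin{thm}[{Flores--Kahrobaei--Koberda--Le Coz~\cite[Theorem 1.1]{FKKL}}]\label{thm:main}
For every finite simplicial graph $\gam$ and every basis $\B$ of $H^1(A(\gam),\bF)$, some bijection $V(\gam)\to\B$ carries edges of $\gam$ to edges of $\GB$. That is, $\gam$ is a subgraph of $\GB$, not necessarily a full one.
\end{thm}

We know of two earlier arguments. The one in~\cite[Section 3]{FKKL} extends the treatment of paths and cycles in~\cite{FKK-ham}. It locates certain maximal blocks in the change of basis matrix, proves that they have rank one and are pairwise disjoint, uses them to sort the terms of the determinant into ``tracks'', and shows that the unwanted tracks sum to zero. The other is due to He and Qiao~\cite[Proposition 2.2]{HQ}, who work with alternating matrix spaces. Their statement concerns isomorphisms, but their argument also yields the embedding. It writes the determinant as a sum over maximal matrices assembled from rank one blocks, and merges overlapping blocks by a double induction.

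The proof given here needs no blocks, and it neither sorts nor cancels terms. We first discard all but one connected component of the support of each basis element, in such a way that a basis remains. After this, \emph{every} nonzero term of the determinant gives an embedding. Checking this involves only two cohomology classes at a time, whereas the earlier arguments must control whole chains of classes with vanishing consecutive products.

For context, we recall how the theorem is applied in~\cite{FKKL}.

\begin{cor}\label{cor:monotone}
If $\B$ is chosen so that $\GB$ has as few edges as possible, then $\GB\cong\gam$. If a graph property is preserved by deleting edges, as planarity and outerplanarity are, then it holds for $\gam$ exactly when it holds for some $\GB$.
\end{cor}

Section~\ref{sect:background} fixes notation and recalls the formula for the cup product. The proofs are in Section~\ref{sect:pieces}, and Section~\ref{sect:examples} follows them through two small examples.

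\section{Background}\label{sect:background}

\subsection{Notation and terminology}
We take $V(\gam)=\{1,\ldots,n\}$ and write $E(\gam)$ for the set of edges. A set of vertices is \emph{connected} if it induces a connected subgraph of $\gam$. The \emph{components} of a set of vertices are its maximal nonempty connected subsets; they partition it.

We regard $x\in\bF^n$ as a function on the vertices, with \emph{support} $\supp x=\{k\mid x(k)\neq0\}$. For $C\subseteq V(\gam)$, the function equal to $x$ on $C$ and to zero elsewhere is denoted by $x_C$.

\subsection{Cohomology of right-angled Artin groups}
We use one standard fact, which goes back to Kim and Roush~\cite{KR}; see also~\cite[Section 3.2]{PS}. The ring $H^*(A(\gam),\bF)$ is the exterior algebra on degree one classes $v_1^*,\ldots,v_n^*$, modulo the relations $v_k^*\smile v_\ell^*=0$ for $\{k,\ell\}\notin E(\gam)$. In particular, the products $v_k^*\smile v_\ell^*$ with $k<\ell$ and $\{k,\ell\}\in E(\gam)$ form a basis of $H^2(A(\gam),\bF)$.

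Identify $x\in\bF^n$ with the class $\sum_k x(k)v_k^*$. Expanding a product in the basis above gives
\begin{equation}\label{eq:cup}
x\smile y=0\iff x(k)y(\ell)=x(\ell)y(k)\ \text{ for all }\{k,\ell\}\in E(\gam).
\end{equation}

\section{Pieces and the proof of the main result}\label{sect:pieces}

The observation behind Lemma~\ref{lem:pieces} is that the equations~\eqref{eq:cup} propagate proportionality along connected sets. This is not new. It is used in~\cite[Lemma 3.1]{FKKL} and in~\cite{HQ}, and it underlies the descriptions of the resonance variety of $A(\gam)$ in~\cite[Theorem 5.5]{PS} and of the minimal primes of binomial edge ideals in~\cite[Theorem 3.2]{HHHKR}. Cutting a class along its support is a linear analogue of Servatius' decomposition of a group element into pure factors~\cite{Servatius}. Reading an embedding from a nonzero term of a determinant is common to both earlier proofs. What we add is the step of passing to a basis of pieces before that term is chosen.

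\subsection{Pieces}
A \emph{piece} of $x\in\bF^n$ is a vector $x_C$, where $C$ is a component of $\supp x$. Every vector is the sum of its pieces.

\begin{lem}\label{lem:pieces}
Suppose that $x\smile y=0$, and let $p$ and $q$ be pieces of $x$ and $y$ respectively. If $p(i)\neq0$ and $q(j)\neq0$ for some edge $\{i,j\}$ of $\gam$, then $p$ and $q$ are proportional.
\end{lem}

\begin{proof}
Let $C$ be the component of $\supp x\cup\supp y$ containing the adjacent vertices $i$ and $j$. The vectors $(x(k),y(k))\in\bF^2$ for $k\in C$ are nonzero, and by~\eqref{eq:cup} those at adjacent vertices span the same line. As $C$ is connected, they all span one line. This line is not a coordinate axis, since $x(i)\neq0$ and $y(j)\neq0$. Hence $x$ and $y$ are proportional and nowhere zero on $C$. So $C$ lies in both supports, and being a component of their union, it is a component of each. Therefore $p=x_C$ and $q=y_C$, and these are proportional.
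\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\B=\{w_1,\ldots,w_n\}$. By multilinearity,
\[
0\neq\det(w_1,\ldots,w_n)=\sum\det(p_1,\ldots,p_n),
\]
where each $p_r$ runs over the pieces of $w_r$. Fix a choice of pieces with $\det(p_1,\ldots,p_n)\neq0$. Some term in the Leibniz expansion of this determinant is nonzero, so there is a permutation $\sigma$ with $p_{\sigma(i)}(i)\neq0$ for all $i$.

Let $\{i,j\}$ be an edge of $\gam$. The pieces $p_{\sigma(i)}$ and $p_{\sigma(j)}$ are linearly independent, so $w_{\sigma(i)}\smile w_{\sigma(j)}\neq0$ by Lemma~\ref{lem:pieces}. Thus $i\mapsto w_{\sigma(i)}$ is the required bijection.
\end{proof}

Corollary~\ref{cor:monotone} follows, since every $\GB$ becomes a copy of $\gam$ after deleting edges, and the basis $\{v_1^*,\ldots,v_n^*\}$ gives $\gam$ itself.

The proof also finds the embedding in polynomially many field operations, given $\gam$ and the coordinates of $\B$. Replace $w_1,\ldots,w_n$ in turn by a piece that keeps the determinant nonzero, and then find $\sigma$ by expanding along successive columns, retaining one nonzero term at each step. Each of the two stages evaluates at most $n^2$ determinants.

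\subsection{A reformulation in terms of matrices}
Cohomology entered the argument only through~\eqref{eq:cup}, so the theorem can be stated without it. The following is equivalent to~\cite[Corollary 3.5]{FKKL}. For graphs with equally many edges, it is~\cite[Proposition 2.2]{HQ} up to transposition.

\begin{cor}
Let $\gam$ and $\Lambda$ be simplicial graphs on $\{1,\ldots,n\}$, and let $M\in\mathrm{GL}_n(\bF)$. Suppose that the $2\times2$ submatrix of $M$ in rows $r,s$ and columns $k,\ell$ is singular whenever $r\neq s$, $\{r,s\}\notin E(\Lambda)$ and $\{k,\ell\}\in E(\gam)$. Then $\gam$ is isomorphic to a subgraph of $\Lambda$.
\end{cor}

\begin{proof}
Let $\B$ consist of the rows of $M$. By~\eqref{eq:cup}, the hypothesis says that $\GB\subseteq\Lambda$ when each row is identified with its index. Now apply Theorem~\ref{thm:main}.
\end{proof}

\section{Some examples}\label{sect:examples}

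The passage to pieces cannot simply be omitted, because a nonzero term of the original determinant need not give an embedding.

\begin{ex}\label{ex:first}
Let $\gam$ have three vertices and the single edge $\{1,2\}$. The vectors
\[
w_1=(1,1,0),\qquad w_2=(1,1,1),\qquad w_3=(1,0,1)
\]
have determinant $1$ over every field. Although $w_i(i)\neq0$ for all $i$, the map $i\mapsto w_i$ is not an embedding, since $w_1\smile w_2=0$. The only linearly independent choice of pieces is
\[
p_1=(1,1,0),\qquad p_2=(0,0,1),\qquad p_3=(1,0,0).
\]
Its determinant has one nonzero term, which sends $1,2,3$ to $w_3,w_1,w_2$ respectively. As predicted, $w_3\smile w_1=v_1^*\smile v_2^*\neq0$.
\end{ex}

The graph influences the choice of bijection only through the way it cuts vectors into pieces.

\begin{ex}
Keep the same three vectors, but let the single edge be $\{1,3\}$. The bijection found in Example~\ref{ex:first} now fails, since $w_3\smile w_2=0$. This time the only linearly independent choice of pieces is
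\[
p_1=(1,0,0),\qquad p_2=(0,1,0),\qquad p_3=(1,0,1).
\]
It selects the map $i\mapsto w_i$, and indeed $w_1\smile w_3=v_1^*\smile v_3^*\neq0$.
\end{ex}

\end{document}
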